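\documentclass[11pt,english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{babel,amsmath,amssymb,amsthm,lmodern}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
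\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Wall jets for the stationary Navier-Stokes\\ equations in the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct solutions of the stationary incompressible Navier-Stokes equations in the half-plane whose velocity decays exactly like $r^{-1/2}$. At large distances they consist of two Glauert wall jets, one along each half of the boundary, fed by a potential flow of size $r^{-3/4}$. The boundary condition is any smooth field of compact support, with any flux. We prove that all strengths of the two jets are produced by compactly supported forces, and that this behavior occurs for an open set of forces. The decay $r^{-1}$ of the Jeffery-Hamel flows is therefore not the general law, whatever the flux. The data that we construct are not small.
\end{abstract}
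\textit{\small MSC class:} {\small 35Q30, 76D05, 76D10, 76D25, 35B40}

\section{Introduction}

We study, in the half-plane $\Omega=\{(x,y)\in\R^2\colon y>0\}$, the problem
\begin{equation}\label{eq:ns}
\begin{aligned}
\Delta\bu-\nabla p&=\bu\cdot\nabla\bu+\bff\,, & \nabla\cdot\bu&=0\,,\\
\bu|_{\partial\Omega}&=\bu^*\,, & \lim_{r\to\infty}\bu&=0\,,
\end{aligned}
\end{equation}
where $r=|\bx|$, the boundary condition $\bu^*$ is smooth with compact support, and $\bff$ is a localized force. The flux $\Phi=\int_\R u_2^*$ is arbitrary. Our subject is the behavior of $\bu$ at large distances.

The scaling of the equations suggests that $\bu$ decays like $r^{-1}$, as the radial Jeffery-Hamel flows do. For symmetric flows of small flux through an aperture, this was proved by Galdi, Padula and Solonnikov \cite{GPS} and by Nazarov \cite{Naz}. Nazarov, Sequeira and Videman \cite{NSV} found that without symmetry the sign of the flux matters. Guillod and Wittwer \cite{GW} constructed solutions in the half-plane near any small Jeffery-Hamel flow, under one compatibility condition on the data. They left open whether solutions with $\Phi>0$ are in general bounded by $r^{-1}$, and their simulations point to a far field which is not the symmetric Jeffery-Hamel flow. Later work on the half-plane includes existence and weak-strong uniqueness with a force \cite{CLP} and a study of the scale-invariant solutions \cite{BGLWX}. If the wall moves relative to the fluid at infinity, the problem is of Oseen type and is better understood \cite{HW,BW,SZ}. In the whole plane with the fluid at rest at infinity, a wake decaying like $r^{-1/3}$ has been derived formally \cite{Gui}.

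Boundary layer theory offers a different candidate for the far field of \eqref{eq:ns}, the wall jet of Tetervin \cite{Tet} and Glauert \cite{Gla}. Its profile $U$ is defined by
\begin{equation}\label{eq:profile}
3G'=1-G^3\,,\qquad G(0)=0\,,\qquad F=G^2\,,\qquad U=F'\,.
\end{equation}
The function $U$ is positive on $(0,\infty)$, vanishes at the origin, and decays exponentially. For $\kappa=(\kappa_+,\kappa_-)\in(0,\infty)^2$ we put one jet on each half of the boundary,
\[
\boldsymbol J_\kappa(x,y)=\pm\frac{\kappa_\pm^2}{4|x|^{1/2}}\,U\!\left(\frac{\kappa_\pm y}{4|x|^{3/4}}\right)(1,0)\quad\text{for }\pm x>1\,,\qquad \boldsymbol J_\kappa=0\quad\text{for }|x|\le1\,.
\]
The fluid entrained by the jets forms a potential flow. Its stream function is
\begin{equation}\label{eq:h0}
h_0=\kappa_+\operatorname{Re}\,(x+\ii y)^{1/4}-\bigl(\kappa_++\sqrt2\,\kappa_-\bigr)\operatorname{Im}\,(x+\ii y)^{1/4}\,.
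\end{equation}
The wall jet solves the Prandtl equations, and formal corrections to it have been computed \cite{Plo}. To our knowledge, no solution of the Navier-Stokes equations has been shown to have this far field. We write $\nabla^\perp=(\partial_y,-\partial_x)$.

\begin{defn}[wall-jet solution]\label{def:jet}
A solution $\bu\in H^2_{\mathrm{loc}}(\overline\Omega)$ of \eqref{eq:ns} is a wall-jet solution with parameter $\kappa$ if $\nabla\bu\in L^2(\Omega)$ and, as $r\to\infty$,
\begin{align*}
\bu&=\boldsymbol J_\kappa+O(r^{-3/4})&&\text{uniformly in }\Omega\,,\\
\bu&=\nabla^\perp h_0+O(r^{-7/8})&&\text{uniformly in each sector }y\ge\eps|x|\,,\ \eps>0\,.
\end{align*}
\end{defn}

For such a solution, $r^{1/2}\max_{|\bx|=r}|\bu|$ has a positive limit. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $\bu^*\in C_c^\infty(\R;\R^2)$.
\begin{enumerate}
\item For every $\kappa\in(0,\infty)^2$ there is $\bff\in C_c^\infty(\Omega;\R^2)$ for which \eqref{eq:ns} has a smooth wall-jet solution with parameter $\kappa$.
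\item For every nonempty open set $\cK\subset(0,\infty)^2$ there are $\bff_0\in C_c^\infty(\Omega;\R^2)$ and $\eps>0$ such that, for every force with
\[
\|(1+r)^2(\bff-\bff_0)\|_{L^2(\Omega)}<\eps\,,
\]
problem \eqref{eq:ns} has a wall-jet solution with parameter in $\cK$.
\end{enumerate}
\end{thm}

The second part says that wall jets survive arbitrary small perturbations of the force, with no symmetry or compatibility condition. The first part also gives solutions without force in the setting of \cite{GW}, where all strong solutions obtained have $y\bu\in L^\infty$.

\begin{cor}\label{cor:free}
For every $\Phi\in\R$ there is a smooth solution of the Navier-Stokes equations without force in $\{y\ge1\}$, with $\nabla\bu\in L^2$ and $\bu\to0$ at infinity, whose boundary value has flux $\Phi$ and is $O(|x|^{-5/4})$, and for which $\sup_x y|\bu(x,y)|\asymp y^{1/3}$ as $y\to\infty$.
\end{cor}

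Thus the bound by $r^{-1}$ is false in general, for either sign of the flux. Our data are not small in scale-invariant norms, and we do not claim that the solutions are unique. We do not decide whether small asymmetric data with $\Phi>0$ produce a wall jet, and we do not treat a single jet, $\kappa_-=0$.

The difficulty is that the local Reynolds number of a wall jet grows like $r^{1/4}$. One has to invert the linearization around a Prandtl layer on a no-slip wall of infinite length. Guo and Nguyen \cite{GN}, Guo and Iyer \cite{GI} and Gao and Zhang \cite{GZ} estimated such operators by dividing the perturbation by the velocity profile, and Iyer and Masmoudi \cite{IM} treated the Blasius layer globally in this way. These works use an outer stream along the wall which keeps the profile away from zero. For a jet the profile is not monotone and tends to zero, so that the quotient grows exponentially.

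We keep the quotient near the wall only, and replace it further out by its harmonic extension for a weighted Laplacian. Away from the wall we use Arnold's multiplier \cite{Arn}. Both multipliers make the large transport term antisymmetric, and together they control the perturbation up to its low frequencies in the layer. These are governed by the linearized Prandtl operator, whose spectrum is explicit. The outcome is that the linearization is a Fredholm operator of index at least $-2$. The two parameters $\kappa_\pm$ make up for this index. We work in conformal coordinates adapted to the jet, as in the formal theory of \cite{Gui}.

Section \ref{sec:spaces} introduces the coordinates and the function spaces, and section \ref{sec:approx} an approximate solution. The linearized system is studied in sections \ref{sec:energy} and \ref{sec:fredholm}. The two parts of theorem \ref{thm:main} are proved in sections \ref{sec:existence} and \ref{sec:open}. The appendix contains the facts about the profile that we need.

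\section{Function spaces}\label{sec:spaces}

Let $\curl\bff=\partial_yf_1-\partial_xf_2$. As $\Omega$ is simply connected, $\bu=\nabla^\perp\psi$ satisfies the differential equations in \eqref{eq:ns} for some pressure if and only if
\[
N(\psi):=\Delta^2\psi+Q(\psi,\psi)=\curl\bff\,,\qquad Q(\psi_1,\psi_2)=-\nabla^\perp\psi_1\cdot\nabla\Delta\psi_2\,.
\]
The boundary conditions are
\begin{equation}\label{eq:bc}
\psi(x,0)=\int_x^\infty u_2^*\,,\qquad\partial_y\psi(x,0)=u_1^*(x)\,.
\end{equation}
We call a function clamped if it vanishes on the boundary together with its normal derivative.

The map $\zeta=\xi+\ii\eta=(x+\ii y)^{1/4}$ sends $\Omega$ onto the sector $\Sigma=\{0<\arg\zeta<\pi/4\}$. With $\rho=|\zeta|$, and with derivatives in $\zeta$ on the right-hand side,
\[
256\rho^{12}N(\psi)=\cN(\psi):=\rho^6\bigl(\Delta-\nabla^\perp\psi\cdot\nabla\bigr)\bigl(\rho^{-6}\Delta\psi\bigr)\,.
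\]
In the region $\rho>1$, unless we mention the physical variables, all derivatives and integrals refer to $\zeta$, as do the $L^2$ norm $\|\cdot\|$ and the product $\langle\cdot,\cdot\rangle$. We identify an operator $L$ in physical variables with $\cL=256\rho^{12}L$, and we write
\[
w=\Delta\phi\,,\qquad|\nabla^{\le2}\phi|=|\phi|+|\nabla\phi|+|\nabla^2\phi|\,,\qquad d=\operatorname{dist}(\zeta,\partial\Sigma)\,,\qquad\delta=\min(d,1)\,.
\]

The two sides of $\Sigma$ are the right wall $(+)$, where $\eta=0$, and the left wall $(-)$. Near the left wall, $(\xi,\eta)$ denotes the coordinates reflected in the bisector. The equation $\cN(\psi)=0$ is invariant under this reflection combined with $\psi\mapsto-\psi$, and under dilations of $\zeta$. Arguments which concern one wall are therefore written for the right wall with $\kappa_+=1$. We fix a smooth cut-off $\chi_+(\arg\zeta)$, equal to $1$ for $\arg\zeta\le\pi/16$ and to $0$ for $\arg\zeta\ge\pi/10$, and denote its reflection by $\chi_-$. The letter $\gamma$ stands for positive constants. All constants are locally uniform in $\kappa$.

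\begin{defn}[function spaces]
Let $\Omega_R=\Omega\cap\{r<R\}$. The space $X$ consists of the clamped functions for which
\[
\|\phi\|_X^2=\|\phi\|_{H^3(\Omega_2)}^2+\int_{\rho>1}\Bigl(\rho|\nabla\phi|^2+\rho^2|\nabla^2\phi|^2+\rho^2\delta^2|\nabla^3\phi|^2\Bigr)
\]
is finite. With $W=\rho\min(1+d,\rho^{1/2})$, the space $Y$ consists of the distributions for which
\[
\|g\|_Y^2=\|g\|_{H^{-1}(\Omega_2)}^2+\inf\int_{\rho>1}W^2\Bigl(|\bg|^2+(1+d)^2g_0^2\Bigr)
\]
is finite. The infimum is over the representations $256\rho^{12}g=\nabla\cdot\bg+g_0$ in $\{\rho>1\}$, and the norms on $\Omega_2$ are in physical variables.
\end{defn}

Both are Hilbert spaces. Multiplication by a bounded cut-off with gradient $O(1/\rho)$ is bounded on $Y$. For $\Upsilon$ vanishing on the walls and supported in $\{\rho>1\}$,
\begin{equation}\label{eq:dual}
|\langle\nabla\cdot\bg+g_0,\Upsilon\rangle|\le\|W\bg\|\,\Bigl\|\frac{\nabla\Upsilon}{W}\Bigr\|+\|W(1+d)g_0\|\,\Bigl\|\frac{\Upsilon}{W(1+d)}\Bigr\|\,.
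\end{equation}

\begin{lem}[basic bounds]\label{lem:basic}
On $\{\rho>1\}$ we have
\begin{equation}\label{eq:hardy}
\|\rho\phi/d^2\|+\|\rho\nabla\phi/d\|+\|\rho^{1/2}\phi/d\|+\|\rho^{1/2}\nabla\phi\|_\infty\lesssim\|\phi\|_X\,.
\end{equation}
The map $Q\colon X\times X\to Y$ is bounded. Moreover $\|\curl\bff\|_Y\lesssim\|(1+r)^2\bff\|_{L^2(\Omega)}$, and the curls of the fields in $C_c^\infty(\Omega;\R^2)$ are dense in $Y$.
\end{lem}

\begin{proof}
The first three terms of \eqref{eq:hardy} are bounded by the Hardy inequality on the arcs of constant $\rho$. For the fourth, the Sobolev inequality on a disc of radius comparable to $\delta$ bounds $|\nabla\phi|$ by the $L^2$ norms of $\nabla\phi/\delta$, $\nabla^2\phi$ and $\delta\nabla^3\phi$ on this disc. Next,
\begin{equation}\label{eq:Q}
256\rho^{12}Q(\phi_1,\phi_2)=-\nabla\cdot(w_2\nabla^\perp\phi_1)+6\rho^{-2}(\zeta\cdot\nabla^\perp\phi_1)w_2\,.
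\end{equation}
Since $W\le\rho^{3/2}$, the norm of this expression is at most $C\|\rho^{1/2}\nabla\phi_1\|_\infty\|\rho w_2\|$. The bound on $\Omega_2$ is standard.

For $g=\curl\bff$ there is a representation with $|\bg|+\rho|g_0|\lesssim\rho^9|\bff|$, and $\rho^{21}\rd\xi\rd\eta=r^{15/4}\rd x\rd y/16$. By cutting off and approximating $\bg$ and $g_0$, we see that $C_c^\infty(\Omega)$ is dense in $Y$. The elements of the dual $Y^*$ are thus functions in $H^1_{\mathrm{loc}}(\overline\Omega)$ which vanish on $\partial\Omega$. Such a function, if it annihilates all curls, is constant and hence zero.
\end{proof}

\section{Approximate solution}\label{sec:approx}

In the new variables $h_0$ is linear, and equal to $\pm\kappa_\pm\xi$ on the two walls. The jets have the stream functions $\pm\kappa_\pm\xi F(\kappa_\pm\eta)$. We need two corrections.

\begin{prop}[approximate solution]\label{prop:approx}
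There are functions $\Psi_\kappa\in C^\infty(\overline\Omega)$ which satisfy \eqref{eq:bc}, do not depend on $\kappa$ in $\Omega_1$, and are given for large $\rho$ by
\begin{equation}\label{eq:Psi}
\Psi_\kappa=h_0+h_1+h_2+\sum_\pm\pm\chi_\pm\sum_{j=0}^3\xi^{1-j}\Theta_j^\pm(\eta)\,.
\end{equation}
Here $h_j$ is harmonic and homogeneous of degree $1-j$, $\Theta_0^\pm=\kappa_\pm(F(\kappa_\pm\eta)-1)$, and the $\Theta_j^\pm$ decay exponentially with all their derivatives. The map $\kappa\mapsto N(\Psi_\kappa)$ is smooth with values in $Y$.
\end{prop}

\begin{proof}
Near the right wall we expand $h_j=\sum_mh_{jm}\xi^{1-j-m}\eta^m$ and set $\varphi_j=\Theta_j+h_{j0}$. Since the $h_j$ are harmonic, every term of $\cN(\Psi_\kappa)$ contains one of the $\Theta_j$. Therefore
\[
\cN(\Psi_\kappa)=\xi N_0(\eta)+N_1(\eta)+\xi^{-1}N_2(\eta)+O(\rho^{-2}\e^{-\gamma\eta})\,,
\]
with $N_0=(F'''+FF''+2F'^2)'=0$. In terms of the operators
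\begin{equation}\label{eq:TB}
T\varphi=\varphi'''+F\varphi''+5U\varphi'\,,\qquad B\varphi=U\varphi'-U'\varphi\,,
\end{equation}
we have, for $j=1,2$,
\[
N_j=\bigl(T\varphi_j-(1-j)B\varphi_j-S_j\bigr)'\,.
\]
The function $S_j$ decays exponentially and is determined by the $h_i$ and $\Theta_i$ with $i<j$. The conditions $\Psi_\kappa=\partial_\eta\Psi_\kappa=0$ on the wall read
\[
\varphi_1(0)=\varphi_2(0)=\Theta_3(0)=0\,,\qquad\Theta_j'(0)=-h_{j-1,1}\quad(j=1,2,3)\,.
\]
The same holds for $-\Psi_\kappa$ at the left wall, except that there $\varphi_1(0)=-\Phi$.

We proceed in the order $j=1,2$. At each wall, lemma \ref{lem:ode} gives a solution $\varphi_j$ of $N_j=0$ with these data which converges exponentially to a constant. The two constants are the values of $\pm\xi^{j-1}h_j$ on the walls. They determine $h_j$, because $h_1$ is a combination of $1$ and $\arg\zeta$, and $h_2$ is a combination of the real and imaginary parts of $1/\zeta$. For $\Theta_3$ we take $-h_{21}\eta\e^{-\eta}$.

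In the rescaled variables, all these functions are polynomials in $\kappa_\mp/\kappa_\pm$ and $\Phi$. Hence $\cN(\Psi_\kappa)$ and its derivatives in $\kappa$ are $O(\rho^{-2}\e^{-\gamma d})$, which is in $Y$. Finally, we glue \eqref{eq:Psi} by a cut-off in $r$ to a fixed smooth function satisfying \eqref{eq:bc}.
\end{proof}

Let $\theta\in C_c^\infty(\Omega)$, and let $L=L_\kappa$ be the linearization of $N$ at $\Psi_\kappa+\theta$. For large $\rho$ we obtain from \eqref{eq:Psi}
\begin{equation}\label{eq:L}
\cL=\cO+\cR+\cB-\sum_\pm\chi_\pm\,\xi\partial_\xi\cA_\pm\,,
\end{equation}
where, with $V=-\nabla^\perp h_0=(\kappa_++\sqrt2\,\kappa_-,\kappa_+)$ and $U_\pm=\kappa_\pm^2U(\kappa_\pm\eta)$,
\begin{align*}
\cO\phi&=\rho^6(\Delta+V\cdot\nabla)(\rho^{-6}w)\,,&\cA_\pm\phi&=U_\pm w-U_\pm''\phi\,,\\
\cR\phi&=-\rho^6\nabla^\perp(h_1+h_2)\cdot\nabla(\rho^{-6}w)\,,&\cB\phi&=\bb_1\cdot\nabla w+b_2w+\bb_3\cdot\nabla\phi+b_4\phi\,.
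\end{align*}
The constant vector $V$ belongs to $\Sigma$, which expresses that the outer flow enters both jets. The coefficients of $\cB$ and their gradients are $O(\e^{-\gamma d})$. By \eqref{eq:hardy} and \eqref{eq:Q},
\begin{equation}\label{eq:BR}
\|\cB\phi\|_Y\lesssim\|\phi\|_X\,,\qquad\|\cR\phi\|_Y\lesssim\|\rho^{1/2}w\|\,.
\end{equation}
More precisely, near the right wall and for $\kappa_+=1$,
\begin{equation}\label{eq:B}
\cB\phi=\bigl((F-1)\phi_{\eta\eta}+5U\phi_\eta\bigr)_\eta+\cdots\,.
\end{equation}
Each omitted term either has a coefficient independent of $\xi$ and a derivative $\partial_\xi$ on $\phi$, or has a coefficient which is $O(\rho^{-1}\e^{-\gamma d})$ together with its gradient.

\section{Linearized system}\label{sec:energy}

We regard $L$ as an operator on $D(L)=\{\phi\in X\colon L\phi\in Y\}$, equipped with the graph norm. Our goal in this section and the next is the following result.

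\begin{thm}[Fredholm property]\label{thm:lin}
The operator $L\colon D(L)\to Y$ is Fredholm, and its index is at least $-2$. There are $C$ and $R$, locally uniform in $\kappa$, such that
\begin{equation}\label{eq:semi}
\|\phi\|_X\le C\bigl(\|L\phi\|_Y+\|\phi\|_{L^2(\Omega_R)}\bigr)\qquad\text{for all }\phi\in D(L)\,.
\end{equation}
\end{thm}

To find the index we will deform $L$, so we prove the energy estimates for a family of operators. Fix $s_0$ with $U''\ge0$ on $[s_0,\infty)$. For $\sigma\in[0,1]$, $n\in[1,\infty]$ and $\tau\ge0$, let
\begin{equation}\label{eq:family}
\cL^{\sigma,n,\tau}=\cO+\sigma(\cR+\cB)-\sum_\pm\chi_\pm(\sigma\mu\,\partial_\xi+\tau)\cA_\pm\,,\qquad\mu=\frac{\xi}{1+\xi/n}\,,
\end{equation}
where $\cA_\pm$ is now built from the shifted profile $U_\pm=\kappa_\pm^2U(\kappa_\pm\eta+(1-\sigma)s_0)$. This formula is used for large $\rho$ and is glued to $L$ by a fixed cut-off. Thus $L^{1,\infty,0}=L$.

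In the rest of this section $\cL$ is any member of the family, and of $\cB$ we use only its form and the bounds on its coefficients. Constants do not depend on $\sigma$ and $n$. We denote by $\cD(R_0)$ the set of smooth clamped functions with bounded support in $\{\rho>R_0\}$.

\begin{lem}[reduction to large distances]\label{lem:red}
If $\|\phi\|_X\le C\|\cL\phi\|_Y$ on $\cD(R_0)$, then \eqref{eq:semi} holds for this operator. If the hypothesis holds only under finitely many continuous linear constraints supported in $\{\rho>2R_0\}$, then \eqref{eq:semi} holds under the same constraints.
\end{lem}

\begin{proof}
By the local theory of the Dirichlet problem for $\Delta^2$, any $\phi\in D(L)$ is in $H^3_{\mathrm{loc}}(\overline\Omega)$, and
\[
\|\phi\|_{H^3(\Omega_R)}\lesssim\|L\phi\|_{H^{-1}(\Omega_{2R})}+\|\phi\|_{L^2(\Omega_{2R})}
\]
for each $R$. The commutator of $\cL$ with a cut-off $\varphi(\rho/R)$, applied to $\phi$, has the form $\nabla\cdot\bg+g_0+g_1$. These terms are supported in $\rho\asymp R$, and
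\[
|\bg|+\rho|g_0|\lesssim\rho^{-1}\bigl(|\nabla^2\phi|+|\nabla\phi|+|\phi|/\rho\bigr)\,,\qquad|g_1|\lesssim\e^{-\gamma d}|\nabla^{\le2}\phi|\,.
\]
By \eqref{eq:hardy}, the commutator tends to zero in $Y$ as $R\to\infty$. Hence smooth functions of bounded support are dense in $D(L)$, and also in each closed subspace of finite codimension. For such a function we cut off between $R_0$ and $2R_0$. We apply the hypothesis to the outer part, and the local estimate to the inner part and to the commutator.
\end{proof}

In the next two lemmas the constants do not depend on $\tau$, but $R_0$ is taken large in terms of $\tau$.

\begin{lem}[outer estimate]\label{lem:outer}
There is $H$ such that all $\phi\in\cD(R_0)$ satisfy
\begin{gather}
\langle\cO\phi,\rho^2\phi\rangle\gtrsim\int\bigl(\rho^2|\nabla^2\phi|^2+\rho|\nabla\phi|^2\bigr)\,,\label{eq:oseen}\\
\|\phi\|_X^2\lesssim\|\cL\phi\|_Y^2+\int_{d<H}\rho^2|\nabla^2\phi|^2\,.\label{eq:outer}
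\end{gather}
\end{lem}

\begin{proof}
Integrations by parts give
\[
\langle\cO\phi,\rho^2\phi\rangle=\int\Bigl(\rho^2w^2+16w\,\zeta\cdot\nabla\phi+64w\phi+7(V\cdot\zeta)|\nabla\phi|^2+2(\zeta\cdot\nabla\phi)(V\cdot\nabla\phi)\Bigr)\,.
\]
As $V$ and $\zeta$ lie in $\Sigma$, the last two terms are together at least
\[
(8V\cdot\zeta-|V|\rho)|\nabla\phi|^2\ge4|V|\rho|\nabla\phi|^2\,.
\]
The second and third terms are absorbed for large $R_0$. Since $\|\rho\nabla^2\phi\|^2\le\|\rho w\|^2+C\|\nabla\phi\|^2$, this proves \eqref{eq:oseen}.

By \eqref{eq:formulas}, the ratio $U_\pm''/U_\pm$ is smooth up to the wall and converges exponentially to $\kappa_\pm^2$. We can therefore choose smooth bounded functions $a$ and $\beta$ on $\{\rho>R_0\}$, and a number $H_1$, such that:
\begin{itemize}
\item on the support of $\chi_\pm$, $a=U_\pm''/U_\pm$ and $\beta$ depends only on $\eta$;
\item $\beta\asymp\delta^2$ and $|\nabla\beta|\lesssim\delta(\e^{-\gamma d}+1/\rho)$;
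\item $\beta a=1$ for $d\ge H_1$.
\end{itemize}
We set $Z=w-a\phi$ and test the equation with
\[
\Upsilon=-\rho^2\beta Z=\rho^2\phi+\rho^2(\beta a-1)\phi-\rho^2\beta w\,.
\]
By \eqref{eq:dual} and \eqref{eq:hardy}, $|\langle\cL\phi,\Upsilon\rangle|\lesssim\|\cL\phi\|_Y\|\phi\|_X$, and the contribution of $\cR$ is $O(R_0^{-1/2})\|\phi\|_X^2$. Let $K^2=\int\rho^2\e^{-\gamma d}|\nabla^{\le2}\phi|^2$. Since $\cA_\pm\phi=U_\pm Z$, the last term of \eqref{eq:family} contributes
\[
\sum_\pm\int U_\pm\beta Z^2\Bigl(\tau\chi_\pm\rho^2-\frac\sigma2\partial_\xi(\chi_\pm\mu\rho^2)\Bigr)\ge-CK^2\,.
\]
The contribution of $\cB$ is $O(K^2+K\|\rho\delta\nabla w\|)$.

For $\cO$ we treat the three parts of $\Upsilon$ in turn. The first is covered by \eqref{eq:oseen}. The second is clamped and supported in $\{d\le H_1\}$, so it gives $O(K^2)$ after integration by parts. For the third,
\[
-\langle\cO\phi,\rho^2\beta w\rangle\ge\frac12\int\rho^2\beta|\nabla w|^2-CK^2-C\int\rho w^2\,.
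\]
Interior elliptic estimates give $\|\rho\delta\nabla^3\phi\|\lesssim\|\rho\delta\nabla w\|+\|\rho\nabla^2\phi\|$. Altogether $\|\phi\|_X^2\lesssim\|\cL\phi\|_Y^2+K^2$. Finally, integrating from the walls along the arcs,
\[
K^2\lesssim\e^{-\gamma H/2}\|\phi\|_X^2+\int_{d<H}\rho^2|\nabla^2\phi|^2\,,
\]
and we take $H$ large.
\end{proof}

We enlarge $H$ so that $H>3$ and $-2U_\pm'/U_\pm\in[\kappa_\pm,3\kappa_\pm]$ for $\eta\ge H$. Near each wall we define $q=\phi/U_\pm$, which is smooth and vanishes on the wall. Summing over the two walls, we set
\[
M^2=\int_{\eta<H}\rho^2\bigl(q^2+|\nabla q|^2\bigr)\,,\qquad D^2=\int_{\eta<1}\rho^2U_\pm|\nabla^2q|^2\,,\qquad I^2=\int_{\eta<H}\rho^2U_\pm^2q_\eta^2\,.
\]
Since $U_\pm\gtrsim\eta$ on $[0,H]$, the inequality \eqref{eq:hardy} gives $M\lesssim\|\phi\|_X$.

\begin{lem}[wall estimate]\label{lem:wall}
For all $\phi\in\cD(R_0)$, we have $D^2+\tau I^2\lesssim M(\|\phi\|_X+\|\cL\phi\|_Y)$.
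\end{lem}

\begin{proof}
In this proof $U$ is the shifted profile at the right wall, and $\cA\phi=\nabla\cdot(U^2\nabla q)$.

\emph{Localization.} For dyadic $R$, we multiply $\phi$ by $\varphi(\xi/R)$, where $\varphi\in C_c^\infty(1,4)$ has dyadic dilates whose squares sum to one. We also multiply by a function of $\arg\zeta$ which equals $1$ near the wall and is supported where $\chi_+=1$. We keep the notation $\phi,q,w$ for the localized quantities, which live in the half-plane $\{\eta>0\}$ and are supported in $[R,4R]\times[0,R]$. For $R\ge\tau$ they satisfy
\begin{gather}
\Delta^2\phi-(\sigma\mu\,\partial_\xi+\tau)\cA\phi=\nabla\cdot\bg+g_0\,,\label{eq:local}\\
\|\bg\|+\|(1+\eta)g_0\|+\|\nabla^2\phi\|+\|\delta\nabla w\|\le m_R\,,\notag
\end{gather}
where $\bg$ and $g_0$ are supported in the same box, and $\sum_RR^2m_R^2$ is bounded by $C(\|\phi\|_X^2+\|\cL\phi\|_Y^2)$ for the original function. Indeed, $(\cO-\Delta^2)\phi$ has the form $\nabla\cdot O(|w|)+O(|w|/\rho)$, the terms $\cB$ and $\cR$ are bounded as in \eqref{eq:BR}, and the commutators as in lemma \ref{lem:red}.

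Let $M_R=\|q\|_{H^1(\eta<H)}$, so that $M_R\lesssim m_R$. By the Cauchy-Schwarz inequality in $R$, it suffices to prove
\begin{equation}\label{eq:block}
\int_{\eta<1}U|\nabla^2q|^2+\tau\int_{\eta<H}U^2|\nabla q|^2\lesssim M_Rm_R\,.
\end{equation}

\emph{The multiplier.} Let $\tilde q=q$ for $\eta\le H$. For $\eta>H$, we extend $\tilde q$ continuously as the solution of $\nabla\cdot(U^2\nabla\tilde q)=0$ whose Fourier transform in $\xi$ is
\[
\hat q(k,H)\exp\Bigl(-\int_H^\eta\Lambda\Bigr)\,,\qquad\Lambda'=\Lambda^2+b\Lambda-k^2\,,\qquad b=-2U'/U\in[1,3]\,.
\]
The interval between the positive roots of $\Lambda^2+3\Lambda=k^2$ and $\Lambda^2+\Lambda=k^2$ is invariant under the backward flow of this Riccati equation. So there is a solution with $\Lambda\asymp k^2/(1+|k|)$ on $[H,\infty)$. By the Plancherel identity and the trace theorem,
\begin{equation}\label{eq:ext}
\|\nabla\tilde q\|+\|\tilde q/(1+\eta)\|\lesssim M_R+\|q(\cdot,H)\|_{H^{1/2}}\lesssim M_R\,.
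\end{equation}
Let $\omega(\xi)\asymp1$ be equal to $\mu(R)/\mu(\xi)$ on $[R,4R]$, with $\omega^{(j)}=O(R^{-j})$ on $\R$. We test \eqref{eq:local} with $\omega\tilde q$. By \eqref{eq:ext}, the right-hand side gives $O(M_Rm_R)$.

\emph{The transport term.} The function $q-\tilde q$ vanishes for $\eta\le H$. It is therefore orthogonal to $\tilde q$ for the form $\int U^2\nabla(\cdot)\cdot\nabla(\cdot)$, and so are $\partial_\xi(q-\tilde q)$ and $\omega(q-\tilde q)$. Hence
\[
-\int\mu\,\partial_\xi\cA\phi\;\omega\tilde q=\mu(R)\int U^2\nabla q_\xi\cdot\nabla\tilde q=\mu(R)\int U^2\nabla\tilde q_\xi\cdot\nabla\tilde q=0\,.
\]
In the same way,
\[
-\int\cA\phi\;\omega\tilde q=\int\omega U^2|\nabla\tilde q|^2+\int U^2\omega'\bigl(q_\xi\tilde q-q\tilde q_\xi+\tilde q\tilde q_\xi\bigr)\,.
\]
The last integral is $O(M_Rm_R/R)$, because $U^2(|q|+|\nabla q|)\lesssim\e^{-\eta}(|\phi|+|\nabla\phi|)$. This remains acceptable after multiplication by $\tau\le R$.

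\emph{The viscous term.} Let $\chi(\eta)\ge0$ be equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\varrho=\omega\chi$. The function $\omega\tilde q-\varrho q$ is supported in $\{\eta\ge1\}$, so its product with $\Delta^2\phi$ is
\[
-\int\nabla w\cdot\nabla(\omega\tilde q-\varrho q)=O(M_Rm_R)\,.
\]
For the remaining part we insert $w=U\Delta q+2U'q_\eta+U''q$. On the wall, either $U=0$ or $q_\eta=0$. Therefore
\[
\int\Delta^2\phi\;\varrho q=\int\varrho\bigl(U(\Delta q)^2+2U'q_\eta\Delta q\bigr)+2U'(0)\int_{\eta=0}\varrho q_\eta^2+O(M_Rm_R)\,.
\]
We integrate by parts using $q_\xi=0$ on the wall and the identities
\begin{align*}
2q_\eta\Delta q&=(q_\eta^2-q_\xi^2)_\eta+2(q_\xi q_\eta)_\xi\,,\\
(\Delta q)^2-|\nabla^2q|^2&=2(q_\xi q_\eta)_{\xi\eta}-(q_\xi^2)_{\eta\eta}-(q_\eta^2)_{\xi\xi}\,.
\end{align*}
This gives
\[
\int\Delta^2\phi\;\varrho q=\int\varrho U|\nabla^2q|^2+U'(0)\int_{\eta=0}\varrho q_\eta^2+O(M_Rm_R)\,.
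\]
The boundary term is zero if $U(0)>0$ and nonnegative if $U(0)=0$. This proves \eqref{eq:block}.
\end{proof}

\begin{prop}[G\aa rding inequality]\label{prop:garding}
There is $\tau_*\ge4$ such that, for $R_0$ large and $\phi\in\cD(R_0)$,
\begin{align}
\|\phi\|_X&\lesssim\|\cL\phi\|_Y+\|\rho\phi\|_{L^2(d<H)}&&\text{if }\tau=0\,,\label{eq:garding}\\
\|\phi\|_X&\lesssim\|\cL\phi\|_Y&&\text{if }\tau=\tau_*\,.\label{eq:coercive}
\end{align}
\end{prop}

\begin{proof}
For $\eta<1$ we have $|\nabla^2\phi|\lesssim U_\pm|\nabla^2q|+|\nabla q|+|q|$. For $1<\eta<H$ we interpolate $H^2$ between $H^1$ and $H^3$. Thus the integral in \eqref{eq:outer} is $O(D^2+M\|\phi\|_X)$, and the two lemmas give
\[
\|\phi\|_X^2+D^2+\tau I^2\lesssim\|\cL\phi\|_Y^2+M^2\,.
\]
For small $\eps$, we have the one-dimensional inequalities
\begin{align*}
\int_0^\eps|\nabla q|^2&\lesssim\eps\int_0^1\eta|\nabla^2q|^2+\int_\eps^{2\eps}|\nabla q|^2\,,\\
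\int_0^Hq^2&\lesssim\eps\int_0^Hq_\eta^2+C_\eps\min\Bigl(\int_0^HU_\pm^2q_\eta^2,\int_0^H\phi^2\Bigr)\,.
\end{align*}
The first is the Hardy inequality, and the second follows from $q=0$ on the wall. We combine them with the interpolation of $H^1$ between $L^2$ and $H^2$ in $\{\eps<\eta<H\}$. For every $\eps>0$ this yields
\[
M\le\eps(D+\|\phi\|_X)+C_\eps\min\bigl(I,\|\rho\phi\|_{L^2(d<H)}\bigr)\,.
\]
Both claims follow by choosing first $\eps$ small and then $\tau_*$ large.
\end{proof}

\section{Low frequencies and index}\label{sec:fredholm}

From now on $\cL$ is again the operator \eqref{eq:L}. We remove the last term of \eqref{eq:garding} by means of the moments $c_m$ of lemma \ref{lem:moments}. In the linearized Prandtl equation they behave like $\xi^{\lambda_m}$, with $\lambda_m=1,-3,-10,\dots$. The space $X$ corresponds to $\xi^{-3/2}$, which lies in the first gap.

For the computation of the index, we also allow the damping $\tau_*$ to be switched on at a large distance $\nu$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(0,1]$ and $\vartheta=1$ on $[2,\infty)$. We set
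\[
\cL^\nu=\cL-\tau_*\sum_\pm\chi_\pm\vartheta(\xi/\nu)\cA_\pm\,.
\]
Let $X^\nu$ be the subspace of $X$ defined by the two constraints $\int_{\nu/2}^\nu c_0[\chi_\pm\phi(\xi,\cdot)]\rd\xi=0$, where $c_0$ is taken in the variable $\kappa_\pm\eta$. For $\nu=\infty$ we put $\cL^\infty=\cL$ and $X^\infty=X$.

\begin{lem}[low frequencies]\label{lem:low}
There are $R_0$ and $C$, independent of $\nu\le\infty$ and locally uniform in $\kappa$, such that $\|\phi\|_X\le C\|\cL^\nu\phi\|_Y$ for all $\phi\in\cD(R_0)\cap X^\nu$.
\end{lem}

\begin{proof}
Otherwise, for each $l\in\mathbb N$ there are $\nu$, a parameter $\kappa$ in a fixed compact set, and $\phi\in\cD(l)\cap X^\nu$, with $\|\phi\|_X=1$ and $\|\cL^\nu\phi\|_Y\le1/l$. We omit the index $l$ and pass to subsequences freely. The additional term in $\cL^\nu$ can be counted as part of $\cB$, so \eqref{eq:garding} gives $\|\rho\phi\|_{L^2(d<H)}\gtrsim1$.

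\emph{Choice of a scale.} Fix a nearly optimal representation of $\cL^\nu\phi$ with bounded support in $\{\rho>l/2\}$. Let $a_j^2$ and $b_j^2$ be the contributions of the annulus $2^j<\rho<2^{j+1}$ to $\|\rho\phi\|_{L^2(d<H)}^2$ and to $\|\phi\|_X^2+l^2\|\cL^\nu\phi\|_Y^2$. Since
\[
\sum_j\sum_i2^{-|i-j|}b_i^2\lesssim1\lesssim\sum_ja_j^2\,,
\]
there is $j$ with $a_j>0$ and $b_i\lesssim2^{|i-j|/2}a_j$ for all $i$. Then $R=2^j$ tends to infinity. We multiply $\phi$ by a constant so that $a_j=R^{3/2}$. We may assume that the right wall carries half of $a_j^2$ and that $\kappa_+=1$. Writing $[\lambda]=\max(\lambda,1/\lambda)$, we have
\begin{equation}\label{eq:envelope}
b_i\lesssim R^{3/2}[\lambda]^{1/2}\quad\text{for }2^i=\lambda R\,,\qquad\int_{R/2}^{2R}\int_0^H\phi^2\gtrsim R\,.
\end{equation}
The functions $\phi(Rt,\eta)$ converge weakly on compact sets to a clamped function $\phi_\infty(t,\eta)$, and
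\begin{equation}\label{eq:growth}
\frac1\lambda\int_\lambda^{2\lambda}\int_0^\infty|\partial_\eta^2\phi_\infty|^2\rd\eta\rd t\lesssim\lambda^{-3}[\lambda]\,.
\end{equation}
We also assume that $\nu/R\to\nu_*\in[0,\infty]$. Then $\tau_*\vartheta(Rt/\nu)$ converges to a function $\tau(t)\ge0$.

\emph{A test function.} Fix $m\ge0$ and $\varphi\in C_c^\infty(0,\infty)$. Let $h$ be the bounded harmonic function in $\Sigma$ which equals $\varphi(\xi)$ on the right wall and $0$ on the left wall. The Poisson formula in $\Omega$ gives $|\nabla^ih|\lesssim\rho^{-i}[\rho]^{-4}$. We define $\Xi$ by
\[
V\cdot\nabla(\rho^6\Xi)=\rho^6h\,,\qquad\Xi|_{\partial\Sigma}=0\,,
\]
integrating from the walls in the direction $V\in\Sigma$. Since $\rho^6h$ vanishes to order $10$ at the origin, $\Xi$ is of class $C^3$, also across the ray $\R_+V$. Moreover
\[
|\nabla^i\Xi|\lesssim\rho^{1-i}[\rho]^{-3}\qquad(i\le3)\,.
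\]
The normal derivative of $\Xi$ is $\varphi$ on the right wall and $0$ on the left wall.

Let $e=e_m$ be as in lemma \ref{lem:moments}, with limit $e_\infty$ at infinity, and let $E(\eta)=\int_0^\eta e$. The function $E-e_\infty\eta$ is bounded. Since $e(0)=0$, the function
\[
\Upsilon=e_\infty R\,\Xi(\zeta/R)+\chi_+\,\varphi(\xi/R)\bigl(E(\eta)-e_\infty\eta\bigr)
\]
is clamped. On $\rho\asymp\lambda R$, it satisfies $|\nabla\Upsilon|+|\Upsilon|/(1+d)\lesssim[\lambda]^{-3}$. By Taylor's formula, $\Upsilon_1=\Upsilon-\chi_+\varphi(\xi/R)E$ satisfies, near each wall,
\begin{equation}\label{eq:taylor}
|\Upsilon_1|+|\nabla\Upsilon_1|+\rho|\partial_\xi\Upsilon_1|\lesssim(1+d)^2\rho^{-1}[\lambda]^{-3}\,.
\end{equation}

\emph{The weak limit is zero.} We divide $\langle\cL^\nu\phi,\Upsilon\rangle$ by $R$ and pass to the limit. All errors are estimated on each annulus by \eqref{eq:envelope} and summed over dyadic $\lambda$.

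The $L^2$ norm of $1/W$ on an annulus is $O(\rho^{-1/2})$. Hence \eqref{eq:dual} and \eqref{eq:BR} show that $\langle\cL^\nu\phi,\Upsilon\rangle$ and $\langle\cR\phi,\Upsilon\rangle$ are $o(R)$. Next,
\begin{align*}
\langle\cO\phi,\Upsilon\rangle&=\int w\,\rho^{-6}(\Delta-V\cdot\nabla)(\rho^6\Upsilon)\\
&=-e_\infty\int w\,h(\zeta/R)+\int w\,\chi_+\varphi(\xi/R)(e'-e+e_\infty)+O(R^{1/2})\,.
\end{align*}
The first integral in the last line vanishes, because $\phi$ is clamped and $h$ is harmonic. This is how the outer flow enters the limit.

In the terms $\cB$ and $\cA_\pm$, we move one derivative from $\nabla w$ onto the test function. By \eqref{eq:taylor}, the contribution of $\Upsilon_1$ is then $O(1)$. In what remains, all terms with a derivative $\partial_\xi$ on $\phi$ disappear in the limit, except for the operator $\xi\partial_\xi=t\partial_t$. Using \eqref{eq:B} and denoting $\partial_\eta$ by a prime on $\phi_\infty$, we obtain
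\[
\iint\Bigl(-\varphi\bigl[(Fe-e'-e_\infty)\phi_\infty''+5Ue\,\phi_\infty'\bigr]+\bigl(\partial_t(t\varphi)-\tau\varphi\bigr)E\,(B\phi_\infty)'\Bigr)\rd\eta\rd t=0\,.
\]
By \eqref{eq:moment}, this means that $c_m(t)=c_m[\phi_\infty(t,\cdot)]$ satisfies
\[
t\,\partial_tc_m=(\lambda_m-\tau(t))\,c_m\,.
\]
By \eqref{eq:growth}, $c_m$ is $O(t^{-2})$ at zero and $O(t^{-1})$ at infinity, in the mean square sense. For $m\ge1$ we have $\lambda_m\le-3$, so $c_m=0$. For $m=0$ there are three cases:
\begin{itemize}
\item If $\nu_*=\infty$, then $c_0=Ct$, which is excluded at infinity.
\item If $\nu_*=0$, then $c_0=Ct^{1-\tau_*}$, which is excluded at zero since $\tau_*\ge4$.
\item Otherwise $c_0=Ct$ for $t<\nu_*$, and the constraint defining $X^\nu$ gives $C=0$.
\end{itemize}
So all moments vanish, and $\phi_\infty=0$ by lemma \ref{lem:moments}.

\emph{The convergence is strong.} We multiply $\phi$ by a function of $\xi/R$ with compact support in $(0,\infty)$, equal to $1$ on $[1/2,2]$, and keep the same notation. Let $a=U''/U$ and $Z=w-a\phi$. The norm of $\phi$ in $H^2(\eta<H)$ is $O(R^{1/2})$. For $\varrho\in C_c^\infty(0,H)$, we set $z(\xi)=\int Z\varrho\rd\eta$.

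On the support of $\varrho$, the equation expresses $\xi U\partial_\xi Z$ as $\nabla\cdot\bg+g_0$ with $\|\bg\|+\|g_0\|\lesssim R^{1/2}$. Hence $\|z'\|_{H^{-1}(\R)}\lesssim R^{-1/2}$, and for fixed $A$ and $k_0$,
\[
\int_{A/R<|k|<k_0}|\hat z|^2\rd k\lesssim(1+k_0^2)A^{-2}R\,.
\]
Since $z(Rt)$ tends weakly to zero and has fixed compact support, $\hat z=o(R)$ uniformly for $|k|\le A/R$. As $A$ is arbitrary,
\begin{equation}\label{eq:z}
\int_{|k|<k_0}|\hat z|^2\rd k=o(R)\,.
\end{equation}
Now $\hat\phi(k,\cdot)$ solves $\hat\phi''-(k^2+a)\hat\phi=\hat Z$ with zero Cauchy data. So $\hat\phi(k,\eta)$ is the integral of $\hat Z(k,\cdot)$ against a kernel in $L^2(0,H)$ which depends continuously on $(k,\eta)\in[-k_0,k_0]\times[0,H]$. We approximate these kernels, uniformly within $\eps$, by combinations of finitely many functions $\varrho$, and apply \eqref{eq:z}. For $|k|>k_0$ we use the bound on $\phi_{\xi\xi}$. This gives
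\[
\|\phi\|_{L^2(\eta<H)}^2\le C(k_0^{-4}+k_0\eps^2+\eps^2)R+o(R)\,.
\]
Choosing $k_0$ large and then $\eps$ small, we contradict \eqref{eq:envelope}.
\end{proof}

The estimate \eqref{eq:semi} implies that the kernel is of finite dimension and that the range is closed. The index of such an operator is unchanged by compact perturbations and is constant along norm-continuous paths of such operators \cite[Chapter IV, \S5]{Kat}. Our deformations are not all continuous in norm, so we also need the following.

\begin{lem}[limits of operators]\label{lem:limit}
Let $L_n$ be Fredholm operators of index at least $i$, whose coefficients converge locally smoothly to those of an operator $L_\infty$ satisfying \eqref{eq:semi}. Assume that \eqref{eq:semi} holds for $L_n$, with constants independent of $n$, on a closed subspace of codimension at most $m$. Then $L_\infty$ is Fredholm of index at least $i-m$.
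\end{lem}

\begin{proof}
As $X\to L^2(\Omega_R)$ is compact, there is a bounded map $P\colon X\to\R^J$ with
\[
C\|\phi\|_{L^2(\Omega_R)}\le\tfrac12\|\phi\|_X+|P\phi|\,.
\]
On the given subspace, $(L_n,P)$ is then bounded below uniformly in $n$, and its range in $Y\times\R^J$ has codimension at most $J+m-i$. Any subspace $S\subset Y\times\R^J$ of dimension $J+m-i+1$ therefore contains unit vectors $(L_n\phi_n,P\phi_n)$ with $\phi_n$ bounded in $X$. Taking a weak limit, we find a unit vector of $S$ in the range of $(L_\infty,P)$. So this range also has codimension at most $J+m-i$, which gives the claim.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lin}]
The estimate \eqref{eq:semi} follows from lemmas \ref{lem:red} and \ref{lem:low}. By \eqref{eq:coercive}, it also holds for all $L^{\sigma,n,\tau_*}$, uniformly in $\sigma$ and $n$.

We start with $L^0=L^{0,n,\tau_*}$, which does not depend on $n$. For this operator $U_\pm''\ge0$, and
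\[
-\langle\chi_\pm\cA_\pm\phi,\rho^2\phi\rangle=\int\chi_\pm\rho^2\Bigl(U_\pm|\nabla\phi|^2+\frac12U_\pm''\phi^2\Bigr)+O\Bigl(\int\rho\,\e^{-\gamma d}\phi^2\Bigr)\,.
\]
Let $X_0$ be the completion of $C_c^\infty(\Omega)$ in the norm of $X$ without its third derivatives. By \eqref{eq:oseen}, and by the classical G\aa rding inequality in a bounded region, there are $K$ and $R$ such that
\[
\int_\Omega\bigl(L^0\phi+K1_{\Omega_R}\phi\bigr)(1+r^2)\phi\rd x\rd y\gtrsim\|\phi\|_{X_0}^2\qquad\text{for }\phi\in C_c^\infty(\Omega)\,.
\]
Here we used that $r^2=\rho^8$; replacing $r^2$ by $1+r^2$ only produces terms of lower order at infinity. By \eqref{eq:dual} and \eqref{eq:hardy}, every $g\in Y$ defines a functional $\phi\mapsto\int g(1+r^2)\phi$ which is bounded on $X_0$.

Lions' lemma \cite[Chapter III]{Lio} states that a bilinear form on $X_0\times C_c^\infty$, continuous in its first argument and coercive on $C_c^\infty$, represents every such functional. So $L^0\phi+K1_{\Omega_R}\phi=g$ has a solution in $X_0$. The coefficients of $\cL^0$ are bounded, so local elliptic estimates show that $\phi\in X$. Hence $L^0$ is a compact perturbation of a surjective operator, and its index is nonnegative.

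For $n<\infty$ the function $\mu$ is bounded, and $L^{\sigma,n,\tau_*}-L^0$ is a bounded operator from $X$ to $Y$ which depends continuously on $\sigma$. Thus $L^{1,n,\tau_*}$ has nonnegative index. By lemma \ref{lem:limit} with $m=0$, so has $L^{1,\infty,\tau_*}$. For finite $\nu$, the operator $L^\nu$ is a compact perturbation of the latter. We finally let $\nu\to\infty$, and apply lemmas \ref{lem:red}, \ref{lem:low} and \ref{lem:limit} with $m=2$.
\end{proof}

\section{Existence of wall-jet solutions}\label{sec:existence}

\begin{lem}[asymptotic behavior]\label{lem:asym}
If $\phi\in X$ and $N(\Psi_\kappa+\phi)=\curl\bff$ with $\bff\in L^2(\Omega)$, then $\bu=\nabla^\perp(\Psi_\kappa+\phi)$, in physical variables, is a wall-jet solution with parameter $\kappa$.
\end{lem}

\begin{proof}
The local regularity is standard. Passing from $\zeta$ to the physical variables divides gradients by $4\rho^3=4r^{3/4}$. By \eqref{eq:hardy}, $\phi$ thus contributes $O(r^{-7/8})$ to $\bu$. This proves the second expansion of definition \ref{def:jet}.

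In \eqref{eq:Psi}, all terms have a bounded gradient in $\zeta$, except for the derivative of $\xi\Theta_0^\pm$ with respect to $\eta$, which is $\xi U_\pm$. On the support of $\chi_+$, we have $\xi=x^{1/4}$ and $\eta=y/(4x^{3/4})$ up to relative errors $O(\eta^2/\xi^2)$, and the lines of constant $\eta$ make an angle $O(\eta/\xi)$ with the wall. Since $U$ decays exponentially, the first expansion follows.

Finally, with $\psi=\Psi_\kappa+\phi$, the Dirichlet integral of $\bu$ over $\{r>1\}$ is bounded by a multiple of $\int(\rho^{-6}|\nabla^2\psi|^2+\rho^{-8}|\nabla\psi|^2)$, which is finite.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}, first part]
We take $\theta=0$. By theorem \ref{thm:lin} and lemma \ref{lem:basic}, the range of $L$ has a finite-dimensional complement $S$ consisting of curls of fields in $C_c^\infty(\Omega;\R^2)$. So there is a bounded linear map $\Gamma\colon Y\to D(L)$ with $L\Gamma g-g\in S$ for all $g$. By density, we can choose $\bff_1\in C_c^\infty(\Omega;\R^2)$ such that $g=\curl\bff_1-N(\Psi_\kappa)$ is as small as we wish in $Y$. The map
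\[
\phi\mapsto\Gamma\bigl(g-Q(\phi,\phi)\bigr)
\]
is then a contraction on a small ball of $X$. Its fixed point satisfies $N(\Psi_\kappa+\phi)-\curl\bff_1\in S$. Hence $N(\Psi_\kappa+\phi)=\curl\bff$ with $\bff\in C_c^\infty(\Omega;\R^2)$. The solution is smooth by elliptic regularity, and lemma \ref{lem:asym} applies.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:free}]
We take the solution just constructed, for some $\bu^*$ of flux $\Phi$, and restrict it to a half-plane $\{y\ge y_0\}$ above the support of $\bff$. On the line $y=y_0$ we have $d\asymp\rho^{-3}$ for large $|x|$, and $|\nabla\Psi_\kappa|\lesssim\rho d\lesssim\rho^{-2}$.

In $\{d<2\}$, the equation has the form
\[
\Delta^2\phi=\nabla\cdot O(\rho|w|)+O\bigl(\rho|\nabla^{\le2}\phi|+\rho^{-2}\bigr)\,.
\]
So $\phi$ is uniformly bounded in $H^3\subset C^{1,2/3}$ on unit half-discs along the walls, and $|\nabla\phi|\lesssim d^{2/3}\lesssim\rho^{-2}$ on the line. Therefore $\bu(x,y_0)=O(|x|^{-5/4})$. The stream function tends on this line to its values on the walls, so the flux is $\Phi$. Moreover $\sup_x|\boldsymbol J_\kappa(x,y)|\asymp y^{-2/3}$, which dominates the error $O(y^{-3/4})$. The scaling $\bu\mapsto y_0\bu(y_0\,\cdot)$ reduces $y_0$ to $1$.
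\end{proof}

\section{Structural stability}\label{sec:open}

We now let $\kappa$ vary. For $\theta\in C_c^\infty(\Omega_1)$ the derivative $\partial_\kappa N(\Psi_\kappa+\theta)=\partial_\kappa N(\Psi_\kappa)$ does not depend on $\theta$, and we consider
\[
A\colon D(L)\times\R^2\to Y\,,\qquad A(\phi,c)=L\phi+c\cdot\partial_\kappa N(\Psi_\kappa)\,.
\]
By theorem \ref{thm:lin}, this operator is Fredholm of nonnegative index. A change of $\theta$ adds to it a compact operator of the form $Q_\theta\phi=Q(\theta,\phi)+Q(\phi,\theta)$. In this section all derivatives are in physical variables.

\begin{prop}[nondegeneracy]\label{prop:generic}
For every $\kappa$, there is $\theta\in C_c^\infty(\Omega_1)$ for which $A$ is onto.
\end{prop}

\begin{proof}
We choose $\theta$ so as to minimize the codimension of the range, absorb it in $\Psi=\Psi_\kappa$, and suppose that this codimension is positive. Then some nonzero $\chi\in Y^*$ annihilates the range. Since the index is nonnegative, there is also a nonzero $(\phi,c)\in\ker A$. The function $v=\phi+c\cdot\partial_\kappa\Psi$ satisfies $Lv=0$, and equals $\phi$ in $\Omega_1$. Both $v$ and $\chi$ are smooth in $\Omega$.

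Let $S$ be the symmetric part of $\nabla\nabla^\perp\chi$, which has zero trace. If $\psi_1$ or $\psi_2$ has compact support in $\Omega$, integrations by parts give
\begin{equation}\label{eq:S}
\int\bigl(Q(\psi_1,\psi_2)+Q(\psi_2,\psi_1)\bigr)\chi=2\int\nabla\psi_1\cdot S\nabla\psi_2\,.
\end{equation}

\emph{A cubic identity.} We choose a complement of $\ker A$ defined by the vanishing of finitely many linear combinations of the components of $c$ and of integrals of $\phi$ against test functions. Let $\Gamma$ be a projection of $Y$ onto the range of $A$, followed by the inverse of $A$ with values in this complement. For $\theta\in C_c^\infty(\Omega_1)$ and small $t$, the kernel of $A+tQ_\theta$ is contained in $(1+t\Gamma Q_\theta)^{-1}\ker A$. By minimality, its dimension is at least that of $\ker A$, so the two spaces are equal. Pairing with $\chi$ and expanding in $t$, we get
\begin{equation}\label{eq:cubic}
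\int\chi\,Q_\theta\Gamma Q_\theta\Gamma Q_\theta v=0\,.
\end{equation}
This polynomial identity extends to complex $\theta$. We insert $\theta=\sum_{j=1}^3z_ja\,\e^{\ii k\alpha_j\cdot\bx}$, with $a\in C_c^\infty(\Omega_1)$ and
\[
\alpha_1=(1,2)\,,\qquad\alpha_2=(1,-2)\,,\qquad\alpha_3=(-2,0)\,,
\]
and compute the coefficient of $z_1z_2z_3$ as $k\to\infty$.

On a wave $b\,\e^{\ii k\alpha\cdot\bx}$, with $\alpha\ne0$ and $b\in C_c^\infty(\Omega_1)$, the operator $\Gamma$ acts to leading order as multiplication by $|k\alpha|^{-4}$. Indeed, the principal part of $A$ is $\Delta^2$, so expanding the amplitude in powers of $1/k$ solves the equation up to any power of $1/k$. By our choice of the complement, the component in $\ker A$ of this approximate solution decays faster than any power.

Let $\boldsymbol v=\nabla^\perp v$. If the three waves act in the order $i,j,l$, the successive steps produce the following factors to leading order, besides $a^3$:
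\[
\frac{\ii\,\boldsymbol v\cdot\alpha_i}{k|\alpha_i|^2}\,,\qquad\frac{(\alpha_j\wedge\alpha_i)(|\alpha_i|^2-|\alpha_j|^2)}{|\alpha_l|^4}\,,\qquad2k^2\,\alpha_l\cdot S\alpha_l\,.
\]
The last one comes from \eqref{eq:S}. The orders with $l=3$ give zero. The sum of the other four is $2\ii k$ times
\[
\tfrac{2}{125}\Bigl[(3S_{11}-4S_{12})(3v_1+4v_2)-(3S_{11}+4S_{12})(3v_1-4v_2)\Bigr]=-\tfrac{48}{125}(S\boldsymbol v)_2\,,
\]
where $\boldsymbol v=(v_1,v_2)$. Hence $\int a^3(S\boldsymbol v)_2=0$ for all $a$. Rotating the three vectors, we conclude that $S\boldsymbol v=0$ in $\Omega_1$. As $S$ is symmetric with zero trace, either $\boldsymbol v$ or $S$ vanishes on a nonempty open set.

\emph{Unique continuation.} By \eqref{eq:S}, $\chi$ solves $\Delta^2\chi=2\nabla\cdot(S\nabla\Psi)$, where $\nabla\cdot S=\frac12\nabla^\perp\Delta\chi$. For a solution $\psi$ of this equation or of $L\psi=0$, the vector $Z=(\nabla\psi,\Delta\psi)$ satisfies $|\Delta Z|\le C(|Z|+|\nabla Z|)$ locally. By Aronszajn's theorem \cite{Aro}, such a vector vanishes identically if it vanishes on a nonempty open set.

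If $\boldsymbol v=0$ on an open set, then $v$ is constant. On the line $x=0$, the derivative of $\phi$ is $O(r^{-7/8})$ by \eqref{eq:hardy}, whereas that of $c\cdot\partial_\kappa\Psi$ is of exact order $r^{-3/4}$ unless $c=0$. So $c=0$ and $\phi=0$, a contradiction.

If $S=0$ on an open set, then $\chi$ coincides there with a combination of $1,x,y,r^2$. These polynomials solve the equation of $\chi$, so the equality holds in all of $\Omega$. As $\chi$ vanishes on $\partial\Omega$, it is a nonzero multiple of $y$. But for smooth clamped $\psi$ of bounded support, $\int_\Omega y\,L\psi=\int_{\partial\Omega}\Delta\psi$, which is not zero in general. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}, second part]
The index of $L_\kappa$ is an integer bounded below, and does not depend on $\theta$. Let $\kappa_0$ minimize it over $\cK$. We fix $\theta$ as in proposition \ref{prop:generic} for $\kappa_0$, and denote by $J$ the dimension of $\ker A$. Let $P\colon X\times\R^2\to\R^J$ be bounded and injective on this kernel, and set
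\[
A_\kappa(\phi,c)=\bigl(L_\kappa\phi+c\cdot\partial_\kappa N(\Psi_{\kappa_0}),\,P(\phi,c)\bigr)\,.
\]
For $\kappa$ near $\kappa_0$, we claim that $\|\phi\|_X+|c|\le C\|A_\kappa(\phi,c)\|$ with a uniform constant. Otherwise there is a normalized sequence with $\kappa\to\kappa_0$ whose images tend to zero. By \eqref{eq:semi} its weak limit is not zero. This limit lies in the kernel of $A_{\kappa_0}$, which is trivial. By the choice of $\kappa_0$, the index of $A_\kappa$ is nonnegative, so $A_\kappa$ is bijective with uniformly bounded inverse.

Let $g_*=N(\Psi_{\kappa_0}+\theta)$ and
\[
\mathcal E(c)=N(\Psi_{\kappa_0+c}+\theta)-g_*-c\cdot\partial_\kappa N(\Psi_{\kappa_0})\,.
\]
By proposition \ref{prop:approx}, $\|\mathcal E(c)\|_Y\lesssim|c|^2$. For $g\in Y$, any fixed point of
\[
(\phi,c)\mapsto A_{\kappa_0+c}^{-1}\bigl(g-g_*-Q(\phi,\phi)-\mathcal E(c),\,0\bigr)
\]
satisfies $N(\Psi_{\kappa_0+c}+\theta+\phi)=g$. There is $\eps_0>0$ such that, for $\|g-g_*\|_Y<\eps_0$, this map sends a fixed small closed ball of $X\times\R^2$ into itself, and $\kappa_0+c\in\cK$ on this ball.

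The map is continuous for the weak topology of the ball. Indeed, along a weakly convergent sequence the gradients converge locally strongly, so the equation passes to the limit in the sense of distributions, and the limit equation has only one solution. The Schauder-Tychonoff theorem therefore provides a fixed point.

By lemma \ref{lem:basic}, there is $\bff_0\in C_c^\infty(\Omega;\R^2)$ with $\|\curl\bff_0-g_*\|_Y<\eps_0/2$. For $\eps$ small, every force as in the theorem satisfies $\|\curl\bff-g_*\|_Y<\eps_0$. We conclude by lemma \ref{lem:asym}, applied to $\theta+\phi$.
\end{proof}

\appendix

\section{The Glauert profile}

From \eqref{eq:profile} we have $1-G^3=\exp(-\int_0^\eta F)\asymp\e^{-\eta}$, and
\begin{equation}\label{eq:formulas}
U=\frac23G(1-G^3)\,,\qquad\frac{U'}{U}=\frac{1-4G^3}{3G}\,,\qquad\frac{U''}{U}=\frac{G(8G^3-5)}{3}\,.
\end{equation}
In particular $U'(0)=2/9$ and $F'''+FF''+2F'^2=0$. We recall the operators $T$ and $B$ of \eqref{eq:TB}. For $m\ge0$, let $P_m$ be the Jacobi polynomial of degree $m$ which solves
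\[
z(1-z)P_m''+\Bigl(\frac53-\frac83z\Bigr)P_m'=\frac23(\lambda_m-1)P_m\,,\qquad\lambda_m=1-\frac{m(3m+5)}{2}\,.
\]

\begin{lem}[moments]\label{lem:moments}
Let $e_m=FP_m(G^3)$ and $c_m[\varphi]=\int_0^\infty e_mB\varphi$. If $\varphi(0)=\varphi'(0)=0$ and $\varphi''\in L^2(0,\infty)$, then
\begin{equation}\label{eq:moment}
\int_0^\infty\Bigl(\bigl(Fe_m-e_m'-e_m(\infty)\bigr)\varphi''+5Ue_m\varphi'\Bigr)=\lambda_mc_m[\varphi]\,.
\end{equation}
If moreover $c_m[\varphi]=0$ for all $m$, then $\varphi=0$.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:moment} are continuous for the norm $\|\varphi''\|_{L^2}$, in which $C_c^\infty(0,\infty)$ is dense. So we may assume $\varphi\in C_c^\infty(0,\infty)$. The left-hand side is then $\int e_mT\varphi$. For $Y_\varphi=B\varphi/(GU)$, a direct computation gives
\[
G^3Y_\varphi'=G^2\varphi''+(G^4-2GG')\varphi'+2G'(G^3+G')\varphi\,,\qquad(G^3Y_\varphi')'=F\,(T\varphi-B\varphi)\,.
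\]
The equation of $P_m$ says that $y_m=P_m(G^3)$ satisfies $(G^3y_m')'=(\lambda_m-1)G^3Uy_m$. Two integrations by parts now give
\[
\int e_m(T\varphi-B\varphi)=(\lambda_m-1)\int G^3Uy_mY_\varphi=(\lambda_m-1)c_m[\varphi]\,,
\]
which is \eqref{eq:moment}.

If all moments vanish, the integrable function $FB\varphi$ is orthogonal to all polynomials in $G^3$, and hence is zero. Then $\varphi$ is a multiple of $U$, and $\varphi'(0)=0$ forces $\varphi=0$.
\end{proof}

\begin{lem}[corrections]\label{lem:ode}
Let $\lambda\in\{0,-1\}$, and let $S$ decay exponentially with all its derivatives. For any given $\varphi(0)$ and $\varphi'(0)$, the equation $T\varphi-\lambda B\varphi=S$ has exactly one solution for which $\varphi'$ and all its derivatives decay exponentially.
\end{lem}

\begin{proof}
The equation has the form
\[
\varphi'''+\varphi''=S+O(\e^{-\eta})(|\varphi|+|\varphi'|+|\varphi''|)\,.
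\]
By the Gronwall inequality, every solution grows at most linearly. It follows that $\varphi''$ and its derivatives decay exponentially, and that $\varphi'(\infty)$ exists. We use the free value $\varphi''(0)$ to make this limit zero. This can be done in exactly one way, provided that the only solution for $S=0$ with $\varphi(0)=\varphi'(0)=\varphi'(\infty)=0$ is zero.

For such a solution $\int\varphi''=0$, so the left-hand side of \eqref{eq:moment} equals $\int e_mT\varphi=\lambda c_m[\varphi]$. Since $\lambda\ne\lambda_m$ for all $m$, all moments vanish, and $\varphi=0$ by lemma \ref{lem:moments}.
\end{proof}

\end{document}
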